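\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\epsilon}
\newcommand{\es}{\emptyset}
\newcommand{\sm}{\setminus}
\newcommand{\sse}{\subseteq}
\newcommand{\E}{\mathrm{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{OPT}_{\mathrm{SWM}}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\round}{\ensuremath{\mathsf{Round}}}
\newcommand{\I}{\mathcal{I}}

\title{Supply-Independent Approximation Algorithms for\\ Non-Single-Minded Profit Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{profit maximization} by item pricing in combinatorial auctions with \emph{limited supply}. The seller chooses prices for $m$ items and an allocation that respects the supplies, and no customer may pay more than her value for the set she receives. Elbassioni, Fouz and Swamy gave an $O(\log c_{\max})$-approximation for subadditive valuations and an $O(\sqrt m\log c_{\max})$-approximation for arbitrary valuations, where $c_{\max}$ is the largest supply. We remove the dependence on the supply from both bounds.

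For monotone subadditive valuations we give a polynomial-time $(3+\e)$-approximation. The ratio becomes $2+\e$ once every supply exceeds a constant depending only on $\e$. This is optimal: for any fixed supply, a ratio below $2$ requires exponentially many demand queries. Without monotonicity, we give an $O(1)$-approximation for subadditive valuations and an $O(\sqrt m)$-approximation for arbitrary valuations.
\end{abstract}

\section{Introduction}\label{intro}

The problem of computing item prices that maximize a seller's profit has been studied extensively since the work of Aggarwal et al.~\cite{AFMZ04} and Guruswami et al.~\cite{GHKKKM05}. We consider it for multi-unit \emph{combinatorial auctions}, in the form posed by Elbassioni, Fouz and Swamy~\cite{EFS}. A seller owns $c_e$ copies of each of $m$ items and faces $n$ customers, where customer $j$ values a set $S$ of items at $v_j(S)$. The seller fixes one price per item and decides which set each customer receives. The allocation must respect the supplies, and the total price of a customer's set must not exceed her value for it. The valuations are accessed through demand oracles.

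The main theorem of~\cite{EFS} reduces this problem to \emph{social-welfare maximization} (SWM), losing a factor $O(\log c_{\max})$, where $c_{\max}=\max_e c_e$. It gives profit $\SW/O(\log c_{\max})$ for subadditive valuations, where $\SW$ is the optimum welfare. Given an algorithm that verifies an integrality gap of $\alpha$ for the SWM linear program, it gives profit $\SW/O(\alpha\log c_{\max})$; for arbitrary valuations $\alpha=O(\sqrt m)$. The logarithm cannot be avoided against this benchmark, as one item and customers with values $1,\frac12,\frac13,\ldots$ show. That example leaves open how well the optimum \emph{profit} can be approximated.

\medskip\noindent{\bf Our results.\ }
We show that the logarithm is unnecessary, and that for subadditive valuations profit can be approximated almost as well as welfare, for which the optimal ratio is $2$~\cite{F09,DNS10}. Our algorithms are randomized, and their profits and running times are measured in expectation.

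\begin{theorem}\label{main}
Fix $\e>0$ and consider monotone subadditive valuations.
\begin{enumerate}
\item[(i)] There is a polynomial-time $(3+\e)$-approximation algorithm for arbitrary supplies.
\item[(ii)] There is a polynomial-time $(2+\e)$-approximation algorithm when every supply is at least a threshold of order $\e^{-2}\log(1/\e)$.
\item[(iii)] For every fixed $B\ge1$, any $(2-\e)$-approximation algorithm makes $2^{\Omega(m)}$ queries, even when all supplies equal $B$.
\end{enumerate}
\end{theorem}

If the total supply is at least $C_\e c_{\max}\log(2c_{\max})$, for a suitable constant $C_\e$, then the guarantees in (i) and (ii) hold even against $\SW$ (Corollary~\ref{welfare}).

These algorithms use monotonicity in an essential way, since a customer may be charged through an item that adds nothing to her value. The problem allows this. However, Elbassioni et al.\ regard it as an artifact, which their algorithm avoids, and they note that it can be excluded by dropping monotonicity~\cite[Remark 3.7]{EFS}. Our second theorem shows that the logarithm disappears in that model too.

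\begin{theorem}\label{nonmon}
For valuations that need not be monotone, there are polynomial-time algorithms with approximation ratio (i) $O(1)$ for subadditive valuations, and (ii) $O(\sqrt m)$ for arbitrary valuations. The constants are absolute.
\end{theorem}

For non-monotone valuations we allow negative prices in demand queries. The exponent in (ii) is optimal unless P${}={}$NP, since the problem contains set packing (see~\cite{EFS}).

Two questions remain open. We do not know whether the ratio $2+\e$ holds for all supplies; it does for unit supplies~\cite{F09} and for large ones. Also, we do not improve the black-box bound $O(\alpha\log c_{\max})$ for every class of valuations.

The proof of Theorem~\ref{main} separates the delivery of value from the collection of money. Let $q\in\{2,3\}$. We modify Feige's rounding~\cite{F09} so that each customer keeps a $1/q$ fraction of her fractional value, while about a $1/q$ fraction of the items are left \emph{entirely} unallocated. These items serve as \emph{tokens}: each is handed to a group of customers with similar values and priced accordingly. There are just enough token copies for the customers served. This fails for items whose supply is large compared with that of the rest of the market, but we show that there are only $O(\log n)$ of them. A dynamic program over their subsets distributes them among the payment scales. Within one scale, only $O(\log\log n)$ of them need to have their prices guessed.

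\medskip\noindent{\bf Related work.\ }
To our knowledge, the bounds of~\cite{EFS} were the best known for subadditive and for arbitrary valuations with general supplies. They build on the dual-pricing method of Cheung and Swamy~\cite{CS08}. Constant factors are known in special cases. For unit-demand valuations there is an $\frac{e}{e-1}$-approximation~\cite{EFS,FS13}. For single-minded customers who want two items, Balcan and Blum~\cite{BB07} give a $4$-approximation with unlimited supply, and Friggstad and Mahboub~\cite{FM19} give an $8$-approximation with limited supply. In Section~\ref{s-nonmon} we use the idea from~\cite{BB07} of making a random half of the items free. For single-minded customers and unlimited supply, Chalermsook, Laekhanukit and Nanongkai~\cite{CLN13} obtain an $\tilde O(\sqrt m)$-approximation. The proof of Theorem~\ref{nonmon}(ii) follows their plan of pricing only a small group of items when $n$ is large.

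The guiding graph behind our rounding is due to Feige~\cite{F09}. We use it in the form of a tree explored on demand, as do Chen et al.~\cite{CFHLZ26}. Variants in which a set is shared by more than two vertices appear in work on maximin shares (see~\cite{MMS26}). What we add is control over which items stay unallocated and over the number of customers served. The removal of payment scales is an instance of the shifting technique~\cite{HM85}. Theorem~\ref{main}(iii) is a routine extension to $B$ copies of the construction in~\cite{N02,DNS10}.

\section{Problem definition and preliminaries}\label{s-prelim}

\paragraph{The problem.}
Each item $e\in[m]$ has an integer supply $c_e\ge1$. Each customer $j\in[n]$ has a valuation $v_j:2^{[m]}\to\mathbb R_+$ with $v_j(\es)=0$. A valuation $v$ is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$, and \emph{monotone} if $v(S)\le v(T)$ whenever $S\sse T$. For a vector $p$ we write $p(S)=\sum_{e\in S}p_e$. A feasible solution consists of prices $p\ge0$ and sets $S_1,\ldots,S_n$ such that $p(S_j)\le v_j(S_j)$ for all $j$ and each item $e$ lies in at most $c_e$ of the sets. Customer $j$ is \emph{served} if $S_j\ne\es$, and her \emph{payment} is $p(S_j)$. The profit is the sum of the payments, and $\OPT$ is its maximum.

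A value query returns $v_j(S)$. A demand query with real prices $y$ returns a set maximizing $v_j(S)-y(S)$. A large positive price excludes an item from the answer, and a large negative price forces it in. Monotone valuations need only nonnegative prices, because we can force an item by pricing it at zero and adding it to the answer.

\paragraph{Conventions.}
We assume that $1/\e$ is a sufficiently large integer, and put
\[
\delta=\e^4,\qquad K=\e^{-5},\qquad B_\e=\lceil C\e^{-2}\ln(1/\e)\rceil
\]
for a large absolute constant $C$. Constants in $O(\cdot)$ are absolute, and those in $O_\e(\cdot)$ depend on $\e$. By adding customers with zero valuations and then capping the supplies, we assume $n\ge\max\{m,B_\e,c_{\max}\}$.

To \emph{guess} a quantity means to try all its values and keep the best feasible solution found. Let $V=\max_{j,S}v_j(S)$, which we assume is positive. Since $V\le\OPT\le nV$, we can guess a number $G$ with $\OPT\le G\le2\,\OPT$.

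\paragraph{Feige's rounding.}
We include the proof of the following lemma because we will modify the construction.

\begin{lemma}[after \cite{F09}]\label{feige}
Suppose we can efficiently sample independent random sets $S_1,\ldots,S_n$ with $\sum_j\Pr[e\in S_j]\le(1-\e)c_e$ for all $e$. Then we can efficiently sample them together with subsets $T_j\sse S_j$ that respect the supplies, so that, given $S_j$, the sets $T_j$ and $S_j\sm T_j$ have the same distribution.
\end{lemma}

\begin{proof}
Take the infinite tree in which every vertex has exactly one edge of each type $j\in[n]$. Label each edge of type $j$ by an independent sample of $S_j$. For every item in its label, the edge \emph{requests} a uniformly random copy of that item. Every vertex has an independent uniform \emph{mark} in $[0,1]$ for each item.

Fix a copy of $e$ and consider the forest of edges that request it. The expected number of paths of length $l$ from a given vertex is at most $(1-\e)^l$. So the component of that vertex is almost surely finite and has expected size at most $1/\e$. Orient each component away from its vertex of smallest mark for $e$. An edge of type $j$ \emph{delivers} the copy to customer $j$ at its head. Each copy is delivered at most once at each vertex.

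Fix a vertex $o$. Let $S_j$ be the label of its edge of type $j$, and let $T_j$ be the set delivered to $j$ at $o$. The set $S_j\sm T_j$ is delivered at the other end of this edge. A type-preserving automorphism exchanges the two ends, which proves the symmetry. To compute the $T_j$ we explore only the components containing $o$, generating the random choices as they are needed.
\end{proof}

The proof is unchanged if the labels carry additional data on which we also condition.

\paragraph{Ladders.}
All buyers of a token pay the same amount. We therefore want each token to serve a group that is small compared with the number of customers of higher value.

\begin{definition}
A \emph{ladder} on a set $R$ of items is an ordering $e_1,e_2,\ldots$ of $R$ together with integers $0\le\lambda_e\le c_e$ such that $\lambda_{e_i}\le1+\delta\sum_{l<i}\lambda_{e_l}$ for all $i$. Its \emph{size} is $\lambda(R)$.
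\end{definition}

A ladder of maximum size is obtained by sorting $R$ by nondecreasing supply and making each entry as large as possible. To see this, note that sorting the entries of any ladder preserves the inequalities between them, because the first entry that is at least $\lambda_e$ is preceded only by entries smaller than $\lambda_e$. The $i$th smallest entry is also at most the $i$th smallest supply, so by induction it is at most the $i$th greedy entry. Every smaller integer size is obtained by lowering entries from the end.

\begin{lemma}\label{prefix}
Let $h\ge0$ and $0\le d_1\le\cdots\le d_r$ be integers. Put $U_0=h$ and $U_i=U_{i-1}+\min\{d_i,1+\lfloor\delta U_{i-1}\rfloor\}$. We can find $s\in\{0,\ldots,r\}$ such that
\begin{enumerate}
\item[(a)] $(1-\e)\sum_{i\le s}d_i\le U_s-h$;
\item[(b)] $d_i\le\delta U_s$ for $i\le s$, and $d_i>\delta U_s$ for $i>s$;
\item[(c)] $1+d_{s+l}/\delta\ge(h+1)(1+\delta)^{\e l-1}$ for $1\le l\le r-s$.
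\end{enumerate}
In particular, $r-s=O_\e\bigl(\log(2+d_r/(h+1))\bigr)$.
\end{lemma}

\begin{proof}
Call $i$ \emph{steep} if $d_i>\delta U_{i-1}$. If $i$ is not steep, then $U_i-U_{i-1}=d_i$. If $i$ is steep, then $U_i-U_{i-1}=1+\lfloor\delta U_{i-1}\rfloor$, and since $1/\delta$ is an integer, $U_i+1\ge(1+\delta)(U_{i-1}+1)$.

Choose $s$ to maximize $\e s-|\{i\le s: i\text{ is steep}\}|$. The fraction of steep indices is then at most $\e$ in every interval ending at $s$, and at least $\e$ in every interval starting at $s+1$. Thus $s$ is not steep and $s+1$ is steep, whenever these indices exist, which gives (b). The sequence $d_1,\ldots,d_s$ is a nonnegative combination of indicators of intervals ending at $s$. So the steep indices carry at most an $\e$ fraction of its sum, which gives (a). Finally, at least $\e l$ of the indices $s+1,\ldots,s+l$ are steep. If $i$ is the last of them, then $1+d_{s+l}/\delta>1+U_{i-1}\ge(h+1)(1+\delta)^{\e l-1}$.
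\end{proof}

\paragraph{Merging solutions at different scales.}
The next lemma holds for arbitrary valuations. We take unsold items to have price zero.

\begin{lemma}\label{merge}
Let $0<\eta<1/2$ and $k\ge1$, and let $\Sigma_0,\ldots,\Sigma_W$ be feasible solutions with the following properties. An item with a positive price in one solution is not sold in any later one. The solutions $\Sigma_1,\ldots,\Sigma_W$ together sell at most $k$ distinct items. The payments of the served customers in $\Sigma_w$ lie in a nonempty interval $[\alpha_w,\beta_w]$, where $\beta_{w+1}\le\eta\alpha_w/(4k)$. Then we can find a feasible solution that earns at least $1-2\eta$ times the sum of their profits.
\end{lemma}

\begin{proof}
Process the solutions in order. On reaching $\Sigma_w$, first remove from it the customers already accepted. Next, for each accepted customer and each item she holds, remove one buyer of that item from $\Sigma_w$, if one remains. Accept the remaining customers with their sets. The accepted sets always respect the supplies. A customer accepted from $\Sigma_w$ causes at most $k+1$ removals from each later solution. These lose at most $2(k+1)\beta_{w+1}\le\eta\alpha_w$ in total, which is at most $\eta$ times her own payment.

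Each item has a positive price in at most one solution. Charge $1-\eta$ times that price. A customer accepted from $\Sigma_w$ holds no item priced in an earlier solution, and the items priced in later ones cost her at most $k\beta_{w+1}\le\eta\alpha_w$. Her new payment is therefore between $1-\eta$ and $1$ times her old one.
\end{proof}

\section{The main algorithm and its consequences}\label{s-main}

In this section the valuations are monotone and subadditive. Let $q=2$ if all supplies are at least $B_\e$, and $q=3$ otherwise. We show how to earn $(1/q-O(\e))\OPT$. We first define an LP in which the prices of some items are fixed, and then the sub-instances to which it is applied.

\paragraph{An LP with some prices fixed.}
The LP is specified by a partition of the items into $R$ and $\bar R$, prices $p\ge0$ that vanish on $R$, a ladder $\lambda$ of size $U$ on $R$, and a number $z$. An item $e\in\bar R$ may be \emph{reserved}, meaning that only a given list of at most $c_e$ customers may receive it. We require that
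\begin{equation}\label{safe}
\sum_{e\in\bar R\text{ not reserved}}\exp(-\e^2c_e/2)\le\e .
\end{equation}
There is a variable $x_{j,S}\ge0$ for each nonempty set $S$ that $j$ may receive and that satisfies $p(S)\le v_j(S)$ or $|S\cap R|>K$. Its reward is $r_j(S)=v_j(S)$ if $S$ meets $R$, and $r_j(S)=p(S)$ otherwise. Writing $x(e)=\sum_j\sum_{S\ni e}x_{j,S}$, the LP is
\begin{equation}\tag{P}\label{P}
\begin{aligned}
\max\quad & r(x)=\textstyle\sum_{j,S}r_j(S)x_{j,S}\\
\text{s.t.}\quad & \textstyle\sum_Sx_{j,S}\le1\ \ \forall j,\qquad x(e)\le c_e\ \ \forall e,\qquad \sum_{j,S}x_{j,S}\le z,\\
& x(e)\le\lfloor\delta U\rfloor\ \ \forall e\in R,\qquad (1-\e)\textstyle\sum_{e\in R}x(e)\le U.
\end{aligned}
\end{equation}
When $|\bar R|=O_\e(\log n)$, we can solve \eqref{P} in polynomial time by separating over its dual. The sets with $|S\cap R|\le K$ can be enumerated. For the other sets the dual constraints have the form $v_j(S)-y(S)\le\beta_j$ with $y\ge0$. These are checked by one demand query for each $(K+1)$-subset of $R$, forcing that subset in.

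The rounding rests on the following extension of Lemma~\ref{feige}, proved in Appendix~\ref{app}.

\begin{lemma}\label{split}
Let $U\ge1/\delta$. Suppose we can efficiently sample independent random sets $S_1,\ldots,S_n$ whose loads $\ell_e=\sum_j\Pr[e\in S_j]$ satisfy $\ell_e\le\min\{(1-\e)c_e,\delta U\}$ for $e\in R$, and $\ell(R)\le U$. Then we can efficiently sample them together with sets $T_j\sse S_j\cap R$ and $Z\sse Z'\sse R$ as follows. The sets $T_j$ respect the supplies and avoid $Z$. The set $Z'$ is independent of $(S_j)_j$ and contains each item of $R$ independently with probability $1/q$. Moreover, conditioned on any one event $S_j=S$,
\begin{enumerate}
\item[(a)] there is a random partition of $S\cap R$ into $q$ possibly empty parts, each distributed as $T_j$;
\item[(b)] $\Pr[e\in Z'\sm Z]\le\e^2$ for every $e\in R$;
\item[(c)] with probability $1-O(\e)$, at most $(1/q+O(\e))U$ of the sets $T_1,\ldots,T_n$ are nonempty.
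\end{enumerate}
\end{lemma}

\paragraph{Windows and sub-instances.}
Fix an optimal solution. Apply Lemma~\ref{prefix} to the sorted supplies with $h=0$. Let $R_0$ consist of the first $s$ items and $Q$ of the rest, and let $h_0=U_s$. Then $R_0$ has a ladder of size $h_0$, and
\begin{equation}\label{base}
(1-\e)c(R_0)\le h_0,\qquad c_e\le\delta h_0\ \text{ for }e\in R_0,\qquad |Q|=O_\e(\log n).
\end{equation}
By Lemma~\ref{prefix}(c), there is an $l_0=O_\e(1)$ such that the items of $Q$ after the first $l_0$ contribute at most $\e/2$ to the sum in \eqref{safe}. Among the first $l_0$, we reserve those with $\exp(-\e^2c_e/2)>\e/(2l_0)$ for their buyers in the optimal solution. These items have $O_\e(1)$ copies in total, so the lists can be guessed. Now \eqref{safe} holds whenever $\bar R\sse Q$.

Put $k=|Q|+\lceil\log_2n\rceil+1/\e$, $\Gamma=k^5$ and $\tau=\e G/(c(R_0)+1)$. For an offset $i_0\in\{0,\ldots,1/\e-1\}$ and $w\ge0$, define
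\[
a_w=\tau\,\Gamma^{-i_0-w/\e},\qquad b_0=\infty,\qquad b_{w+1}=a_w/\Gamma,\qquad z_w=G/a_w.
\]
We call $(a_w,b_w]$ \emph{window} $w$. The gaps $(b_{w+1},a_w]$ belonging to different offsets are disjoint. So we can guess an offset for which the optimal payments lying in gaps total at most $\e\,\OPT$. Let $W$ be the least index with $a_W\le\e G/n$, and note that $W<k$.

For $0\le w\le W$ and disjoint $H,F\sse Q$, the sub-instance $\I(w,H,F)$ has the items $H\cup F$, together with $R_0$ if $w=0$. Its valuations are $\min\{v_j,b_w\}$, which are monotone and subadditive. The reservations apply, and the items of $F$ must have price zero. Let $\opt(w,H,F)$ be the largest profit of a solution to it that serves at most $z_w$ customers.

Each sub-instance has a \emph{base}, which carries a ladder of size $h_w$. For $w=0$ the base is $R_0$. For $w\ge1$ it consists of $h_w=\lfloor\e G/(kB_\e b_w)\rfloor\le n\Gamma$ \emph{fictitious} items, each with supply $B_\e$ and ladder entry $1$. They add no value to any set, and are used only inside the algorithm. In both cases
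\begin{equation}\label{ratio}
z_w/(h_w+1)\le k^{O_\e(1)}.
\end{equation}
Algorithm~\ref{alg} gives the complete procedure.

\begin{algorithm}[ht]
\caption{Profit maximization with monotone subadditive valuations}\label{alg}
\begin{enumerate}\itemsep=0pt
\item Compute $R_0$ and $Q$. Guess $G$, the reservations and the offset.
\item For each sub-instance $\I(w,H,F)$, try every $A\sse H$ of size $O_\e(\log k)$. Let $R$ be the base together with $H\sm A$, so that $\bar R=A\cup F$. Try every ladder size $U$ on $R$. Try every $p$ supported on $A$ whose nonzero entries have the form $G(1+\e)^{-i}$, $i\ge0$, and are at least $\e G/(nk^2)$.

For each choice, solve \eqref{P} with $z=z_w$ and apply \round. Delete the fictitious items, and then drop the customers who pay less than $\e a_w/k$. Let $\pi(w,H,F)$ be the best profit found.
\item Compute $\Phi(0,Q)$, where $\Phi(W+1,X)=0$ and
\[\Phi(w,X)=\max_{H\sse X}\bigl\{\pi(w,H,X\sm H)+\Phi(w+1,X\sm H)\bigr\}.\]
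\item Merge the $W+1$ solutions attaining $\Phi(0,Q)$ by Lemma~\ref{merge}.
\end{enumerate}
\noindent{\bf Procedure} $\round(x)$
\begin{enumerate}\itemsep=0pt
\item[R1.] Apply Lemma~\ref{split} with $\Pr[S_j=S]=(1-\e)x_{j,S}$ for $S\ne\es$. (If $U<1/\delta$, no set in the support meets $R$. Then just sample the $S_j$ and put $T_j=Z=\es$.)
\item[R2.] Start with the prices $p/q$. If $S_j\cap R=\es$, give $S_j$ to $j$. If $T_j\ne\es$, call $j$ \emph{active}. Give an active customer $T_j\cup(S_j\sm R)$ if she can afford it, and $T_j$ otherwise. Her \emph{surplus} is the value of her set minus its price.
\item[R3.] Sort the active customers by nonincreasing surplus. Take the tokens $e\in Z$ in ladder order. Add $e$ to the sets of the next $\lambda_e$ active customers (or all who remain), and price it at the smallest of their surpluses.
\item[R4.] If some $e\in\bar R$ lies in more than $c_e$ of the sets $S_j$, return the empty solution instead.
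\end{enumerate}
\end{algorithm}

\paragraph{Analysis.}
We analyze the rounding, then a single sub-instance, and then the decomposition.

\begin{lemma}\label{round}
For any feasible solution $x$ to \eqref{P}, \round\ returns a feasible solution. In expectation, it serves at most $z$ customers and earns at least $(1/q-O(\e))\,r(x)-Up(\bar R)/K$.
\end{lemma}

\begin{proof}
A token $e$ lies in no $T_j$ and is sold at most $\lambda_e\le c_e$ times. Each active customer receives at most one token, which costs at most her surplus and does not lower her value. Together with step R4, this proves feasibility. Only customers with $S_j\ne\es$ are served, and their expected number is at most $z$.

Given $S_j=S$, an item $e\in\bar R$ triggers R4 only if it is not reserved and at least $c_e$ other customers sample it. By the Chernoff bound and \eqref{safe}, R4 is triggered with conditional probability at most $\e$. Since $j$ pays at most $r_j(S_j)$, this step costs at most $\e\,r(x)$ in expectation. We ignore it from now on.

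\emph{The value delivered.}
Condition on $S_j=S$. If $S\cap R=\es$, then $j$ pays $r_j(S)/q$. Otherwise, let $g(T)$ be the value of the set she gets in R2 when $T_j=T$, so that $g(T)\ge v_j(T)$. Let $T^1,\ldots,T^q$ be the partition from Lemma~\ref{split}(a). The sets $T^i\cup(S\sm R)$ with $T^i\ne\es$ cover $S$. So one of them, say the first, has value at least $v_j(S)/q$. If $p(S)\le v_j(S)$, that set is affordable at the prices $p/q$, and hence
\[
\sum_ig(T^i)\ \ge\ v_j\bigl(T^1\cup(S\sm R)\bigr)+\sum_{i>1}v_j(T^i)\ \ge\ v_j(S).
\]
Thus $\E[g(T_j)]\ge r_j(S)/q$. If $p(S)>v_j(S)$, this bound is off by at most $p(\bar R)$, since an unaffordable set is worth less than its price. In that case $|S\cap R|>K$, and the expected number of such sampled sets is at most $U/K$. So if every active customer paid her whole surplus in R3, the expected profit would be at least $(1-\e)r(x)/q-Up(\bar R)/K$.

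\emph{The surplus not collected.}
It remains to show that R3 misses at most $O(\e)r(x)$ of the surplus in expectation. We may assume $U\ge1/\delta$. For $t>0$, let $Y_t$ be the number of active customers with surplus at least $t$, and let $\Delta_t$ be the number of them who pay less than $t$ in R3. The missed surplus is $\int_0^\infty\Delta_t\,dt$. Let $X_t\ge Y_t$ count the customers with $S_j\cap R\ne\es$ and $v_j(S_j)\ge t$, and let $\mu_t=\E[X_t]$. Then $\int_0^\infty\mu_t\,dt\le r(x)$.

We claim that for an absolute constant $C'$, conditioned on any event $S_j=S$,
\begin{equation}\label{claim}
\Pr[\Delta_t>C'\e\mu_t]=O(\e).
\end{equation}
Since $\Delta_t\le X_t$, and $X_t$ is a sum of indicators of such events, this gives
\[
\E[\Delta_t]\le C'\e\mu_t+\E\bigl[X_t\mathbf 1\{\Delta_t>C'\e\mu_t\}\bigr]=O(\e)\mu_t .
\]
Integrating over $t$ then completes the proof.

To prove \eqref{claim}, observe that a token costs at least $t$ if its whole group lies among the first $Y_t$ customers. So if $e$ is the first token at which the running sum of $\lambda$ over $Z$ exceeds $Y_t$, then $\Delta_t\le\lambda_e-1$. If there is no such token, then $\Delta_t=Y_t-\lambda(Z)$. Put $M=2\mu_t+2/\e$. All probabilities below are conditional on $S_j=S$.

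Suppose first that $U\ge6M$. By Chebyshev's inequality, $\Pr[X_t>M]\le\mu_t/(\mu_t+1/\e)^2\le\e$. Let $R'$ be the shortest prefix of the ladder with $\Lambda:=\lambda(R')\ge6M$. Its entries are at most $1+\lfloor6\delta M\rfloor\le\e\Lambda$. So $\lambda(Z'\cap R')$ has mean at least $\Lambda/3$ and variance at most $\e\Lambda^2$, and is at least $\Lambda/4$ with probability $1-O(\e)$. By Lemma~\ref{split}(b) and Markov's inequality, $\lambda((Z'\sm Z)\cap R')\le\e\Lambda$ with probability at least $1-\e$. Hence with probability $1-O(\e)$ we have $\lambda(Z\cap R')>M\ge Y_t$, and then
\[
\Delta_t\le\lfloor6\delta M\rfloor=\lfloor12\delta\mu_t+12\e^3\rfloor\le24\delta\mu_t .
\]

Suppose now that $U<6M$. Since $U\ge\e^{-4}$, this implies $U\le24\mu_t$. Every ladder entry is at most $2\delta U$. The same two inequalities show that $\lambda(Z)\ge(1/q-2\e)U$ with probability $1-O(\e)$. By Lemma~\ref{split}(c), $Y_t\le(1/q+O(\e))U$ with probability $1-O(\e)$. When both hold, $\Delta_t\le\max\{2\delta U,\,Y_t-\lambda(Z)\}=O(\e)\mu_t$.
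\end{proof}

\begin{lemma}\label{window}
Step 2 takes polynomial time, and
$\E[\pi(w,H,F)]\ge(1/q-O(\e))\opt(w,H,F)-O(\e G/k)$.
\end{lemma}

\begin{proof}
Take a solution attaining $\opt=\opt(w,H,F)$, and let $n_e\le z_w$ be the number of copies of $e$ that it sells. Apply Lemma~\ref{prefix} to the sorted numbers $(n_e)_{e\in H}$ with $h=h_w$. Let $A$ consist of the items after position $s$, and let $U=U_s$. By \eqref{ratio}, $|A|=O_\e(\log k)$; this is the size bound used in step 2. The base ladder followed by the increments $U_i-U_{i-1}$, $i\le s$, is a ladder of size $U$ on $R$.

Every item of $A$ is sold, so its price is at most $G$. Obtain $p$ by rounding the prices on $A$ down to the values allowed in step 2. This loses at most $\e\,\opt+\e G/k$. By \eqref{base} and parts (a) and (b) of Lemma~\ref{prefix}, the allocation is an integral feasible solution to \eqref{P}. A customer whose set meets $R$ has reward at least her payment. So \eqref{P} has value at least $(1-\e)\opt-\e G/k$. Moreover, $n_e>\delta U$ for $e\in A$, so
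\[
\frac{Up(\bar R)}{K}\le\frac1{\delta K}\sum_{e\in A}p_en_e\le\e\,\opt .
\]
Now apply Lemma~\ref{round}. Deleting the fictitious items changes no values and costs at most $h_wB_\e b_w\le\e G/k$. Dropping the customers with small payments costs at most $z_w\cdot\e a_w/k=\e G/k$ in expectation. This proves the bound.

Since $k=O_\e(\log n)$, there are polynomially many choices of $w,H,F,A$ and $U$. The number of price vectors is $\exp(O_\e((\log\log n)^2))$, which is also polynomially bounded. For $w\ge1$ there are at most $k$ real items, so demand queries to $\min\{v_j,b_w\}$ can be answered by enumeration.
\end{proof}

\begin{lemma}\label{decomp}
There is a partition $H_0,\ldots,H_W$ of $Q$ such that, with $F_w=\bigcup_{i>w}H_i$, we have
$\sum_w\opt(w,H_w,F_w)\ge(1-O(\e))\OPT$.
\end{lemma}

\begin{proof}
For $w<W$, let $H_w$ contain the items of $Q$ whose optimal price lies in $(b_{w+1},b_w]$. Let $H_W$ contain the rest of $Q$. Discard the customers whose payments lie in a gap or are at most $a_W$, losing at most $\e\,\OPT+\e G$. Also discard those who pay at most $\tau$ and hold an item of $R_0$, losing at most $c(R_0)\tau\le\e G$.

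Consider the remaining customers with payments in window $w$. There are at most $z_w$ of them. They hold no item of $H_0,\ldots,H_{w-1}$, and no item of $R_0$ if $w\ge1$. Making $F_w$ free lowers each of their payments by at most $kb_{w+1}\le\e a_w$, and yields a solution to $\I(w,H_w,F_w)$.
\end{proof}

\begin{theorem}\label{algthm}
Algorithm~\ref{alg} runs in time $n^{O_\e(1)}$ and earns at least $(1/q-O(\e))\OPT$.
\end{theorem}

\begin{proof}
The value $\Phi(0,Q)$ is at least $\sum_w\pi(w,H_w,F_w)$ for the partition in Lemma~\ref{decomp}. There are at most $k$ windows, so Lemma~\ref{window} gives $\E[\Phi(0,Q)]\ge(1/q-O(\e))\OPT$. The solutions selected in step 3 satisfy Lemma~\ref{merge} with $\eta=\e$, $\alpha_w=\e a_w/k$ and $\beta_w=b_w$, because $\Gamma\ge4k^2/\e^2$.
\end{proof}

Rescaling $\e$ proves parts (i) and (ii) of Theorem~\ref{main}.

\subsection{The welfare benchmark and tightness}

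\paragraph{Markets without a dominant item.}
If the supply is spread over enough items, no guessing is needed.

\begin{corollary}\label{welfare}
There is a constant $C_\e$ such that, if $\sum_ec_e\ge C_\e c_{\max}\log(2c_{\max})$, then we can earn $(1/q-O(\e))\SW$ in polynomial time.
\end{corollary}

\begin{proof}
Build the greedy ladder on $R=[m]$. As in the proof of Lemma~\ref{prefix}, only $O_\e(\log(2c_{\max}))$ indices are steep, and all other items have $\lambda_e=c_e$. So for large $C_\e$, the size $U$ satisfies $U\ge(1-\e)\sum_ec_e$ and $\delta U\ge c_{\max}$. With $p=0$ and $z=n$, \eqref{P} is then the standard LP relaxation of SWM. Apply Lemma~\ref{round}.
\end{proof}

\paragraph{The lower bound.}
We use the following result of Alon, Matias and Szegedy~\cite{AMS99}. Suppose a fixed number of players hold subsets of $[t]$, which are promised either to be pairwise disjoint or to have a common element. Then any bounded-error randomized protocol that decides which case holds communicates $\Omega(t)$ bits.

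\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Let $n=4B/\e$. Choose $t$ independent uniformly random partitions $(P^i_1,\ldots,P^i_n)$ of $[m]$. Any $B+1$ parts taken from distinct partitions have empty intersection with probability at most $\exp(-m/n^{B+1})$. By a union bound, for some $t=2^{\Omega(m)}$ we can fix partitions for which all these intersections are nonempty.

Given $X_j\sse[t]$, let $v_j(S)=2$ if $S\supseteq P^i_j$ for some $i\in X_j$, and let $v_j(S)=1$ for all other nonempty $S$. This valuation is monotone and subadditive. If the $X_j$ have a common element, the customers can be given disjoint sets of value $2$, so $\OPT=2n$. If the $X_j$ are pairwise disjoint, at most $B$ customers can have value $2$ at once, so $\OPT\le n+B$.

In the first case, a $(2-\e)$-approximation algorithm earns more than $n+B$ with probability at least $\e/4$. So $O(1/\e)$ runs distinguish the cases. With shared randomness, each query can be simulated with $O(m)$ bits. Hence $\Omega(t/m)$ queries are needed.
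\end{proof}

\section{Refinement for non-monotone valuations}\label{s-nonmon}

We now prove Theorem~\ref{nonmon}. Tokens can no longer be added to arbitrary sets, so a customer must pay for items in a set whose value we have checked. We do not optimize the constants.

\subsection{Subadditive valuations}

We arrange that each customer pays for a single item, her \emph{anchor}. Let $t$ range over the \emph{levels} $2^{-i}V$, for $0\le i\le\lceil\log_2(2n)\rceil$. The variable $u_{e,t}\ge0$ indicates that $e$ is an anchor of level $t$. The variable $x_{j,e,t,S}\ge0$, which exists when $e\in S$ and $v_j(S)\ge t/8$, indicates that $j$ receives $S$ with this anchor.
\begin{equation}\tag{P2}\label{P2}
\begin{aligned}
\max\quad&\textstyle\sum_{j,e,t,S}t\,x_{j,e,t,S}\\
\text{s.t.}\quad&\textstyle\sum_tu_{e,t}\le1\ \ \forall e,\\
&\textstyle\sum_{e,t,S}x_{j,e,t,S}\le1\ \ \forall j,\qquad \sum_{j,e,t}\sum_{S\ni f}x_{j,e,t,S}\le c_f\ \ \forall f,\\
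&\textstyle\sum_Sx_{j,e,t,S}\le u_{e,t}\ \ \forall j,e,t,\qquad \sum_j\sum_{S\ni f}x_{j,e,t,S}\le c_fu_{e,t}\ \ \forall e,t,f.
\end{aligned}
\end{equation}
We write $S+e$ for $S\cup\{e\}$ and $S-e$ for $S\sm\{e\}$.

\begin{lemma}\label{anchorlp}
We can find a solution to \eqref{P2} of value at least $\OPT/10$ in polynomial time.
\end{lemma}

\begin{proof}
Call a variable $x_{j,e,t,S}$ \emph{strong} if $v_j(S)\ge t/2$. We first show that the strong variables support a solution of value at least $\OPT/4$. Let $(p,(S_j)_j)$ be optimal. Put $u_{e,t}=p_e/(2t)$ if $t\ge p_e$, and $u_{e,t}=0$ otherwise, so that $\sum_tu_{e,t}\le1$. For each $j$ with $p(S_j)\ge V/(2n)$, choose the level $t_j\in[p(S_j),2p(S_j))$ and put $x_{j,e,t_j,S_j}=u_{e,t_j}$ for all $e\in S_j$. These variables are strong. Those of customer $j$ sum to $p(S_j)/(2t_j)\le1/2$ and contribute $p(S_j)/2$ to the objective. All constraints hold because the $S_j$ respect the supplies. The omitted customers pay at most $\OPT/2$ in total, so the value is at least $\OPT/4$.

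For fixed $j,e,t$, the dual constraints have the form $y(S-e)\ge\beta$, with $y\ge0$. Suppose the constraint of some strong variable is violated, so that $\beta>0$. Make a demand query that forces $e$, excludes all other items $f$ with $y_f\ge\beta$, and prices the remaining ones at $ty_f/(4\beta)$. Its answer $S$ satisfies $v_j(S)\ge t(1+\rho)/4$, where $\rho=y(S-e)/\beta$. By merging singletons greedily, partition $S-e$ into at most $2\rho+1$ parts of $y$-weight less than $\beta$ (one empty part if $S=\{e\}$). By subadditivity, some part $T$ has $v_j(T+e)\ge t/8$. This gives a violated dual constraint of \eqref{P2}.

We finish with the usual approximate-separation argument (see~\cite{JMS03}). Any dual point with objective value at most $G/10<\OPT/4$ violates an explicitly listed constraint or the constraint of a strong variable. So we can always find a violated constraint, and the ellipsoid method finds polynomially many constraints that exclude all such points. By duality, the corresponding variables support a primal solution of value at least $G/10$.
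\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonmon}(i)]
We round the solution of Lemma~\ref{anchorlp} in three steps. Each uses the following consequence of subadditivity: if $T\sse S$ is distributed as $S\sm T$, then $v_j(T+e)\ge v_j(S+e)/2$ with probability at least $1/2$.

\emph{Step 1.} For each item $e$, define a random \emph{offer} as follows. Choose a level $t$ with probability $u_{e,t}$; with the remaining probability the offer is empty. Apply Lemma~\ref{feige} with $\Pr[S_j=S]=x_{j,e,t,S}/(4u_{e,t})$. If more than $c_e$ of the $S_j$ are nonempty, the offer is empty. Otherwise it consists of the customers with $S_j\ne\es$ and $v_j(T_j+e)\ge t/16$, together with their sets $T_j$. For each item, assign distinct uniformly random copies to the sets of the offer that contain it.

Given $S_j=S$, the probability that too many sets are nonempty is at most $1/4$, by Markov's inequality. So the probability that the offer has level $t$ and contains $j$ is between $\frac1{16}\sum_Sx_{j,e,t,S}$ and $\frac14\sum_Sx_{j,e,t,S}$. In particular, the expected number of offers containing a given customer is at most $1/4$. By the supply constraints of \eqref{P2}, the same holds for a given copy of an item.

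\emph{Step 2.} Apply Lemma~\ref{feige} again, with the $m$ independent offers as customers and the copies as items of supply one. Each set $T_j$ shrinks to the set $T'_j$ of items whose copies were delivered to its offer. Discard every customer who occurs in two offers. Given an offer for $e$ of level $t$ that contains $j$, she remains and has $v_j(T'_j+e)\ge t/32$ with probability at least $1/2-1/4$.

\emph{Step 3.} Independently make each item \emph{free} with probability $1/2$. If $e$ is not free and its offer has level $t$, price it at $t/64$. Give each remaining customer of this offer the item $e$ and the free items of $T'_j$, provided she can afford this set. A customer with $v_j(T'_j+e)\ge t/32$ is served with probability at least $1/4$.

A priced item is sold only within its own offer, hence at most $c_e$ times. The free items respect the supplies by step 2. The expected profit is at least $\frac1{16}\cdot\frac14\cdot\frac14\cdot\frac1{64}$ times the LP value.
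\end{proof}

\subsection{Arbitrary valuations}

We use $m$ only as an upper bound on the number of items, so we may assume it is large. Suppose that sets are sampled independently from $\gamma$ times a feasible solution of the SWM LP. Given one customer's set, the other customers exhaust item $e$ with probability at most
\begin{equation}\label{tail}
(\gamma c_e)^{c_e}/c_e!\le(3\gamma)^{c_e}.
\end{equation}

\paragraph{Uniform pricing.}
The following standard procedure (cf.~\cite{GHKKKM05}) takes sets $H\sse M\sse[m]$ and a number $a\ge0$. Let $B$ be the least supply in $M$. Solve the SWM LP over the sets $S\sse M$ that meet $H$, with objective coefficients $v_j(S)-a/2$, and keep only sets with positive coefficients. Demand queries that force an item of $H$ provide the separation oracle. Sample with $\gamma=m^{-1/B}/6$, and discard every set containing an over-demanded item. By \eqref{tail}, a sampled set survives with probability at least $1/2$.

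To each allocated copy of an item of $H$, attach the ratio $v_j(S_j)/|S_j\cap H|$ of its owner. These ratios sum to the welfare. Pricing all of $H$ at $\rho$, and everything else at zero, earns $\rho$ times the number of copies with ratio at least $\rho$. So the best ratio $\rho$ earns an $\Omega(1/\log(2L))$ fraction of the welfare. Here $L$ may be taken to be either the number of these copies or the quotient of the largest and smallest ratios.

\begin{proof}[Proof of Theorem~\ref{nonmon}(ii)]
Fix an optimal solution. We identify a constant number of groups of its customers that together pay $\Omega(\OPT)$. For each group we earn an $\Omega(1/\sqrt m)$ fraction of its payments, and we return the best solution found.

\emph{Small supplies.}
Consider the customers who hold an item of supply at most $2$. Reduce these supplies to $1$, and solve the SWM LP over the sets containing a unit-supply item. Its value is at least half the group's payments. Sets with more than $\sqrt m$ unit-supply items have total LP weight at most $\sqrt m$, so the best one is worth a $1/\sqrt m$ fraction of their contribution. Alternatively, sample the other sets with $\gamma=1/(10\sqrt m)$. By \eqref{tail}, each survives with probability at least $1-0.1-0.09$. In either allocation, we charge each customer her whole value on one of her unit-supply items.

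For the other customers who hold an item of supply at most $m$, use uniform pricing with $M=\{e:c_e\ge3\}$, $H=\{e:3\le c_e\le m\}$ and $a=0$. This loses a factor $O(m^{1/3}\log m)$. We may now assume that the remaining customers pay at least $\OPT/2$, and delete all items of supply at most $m$. From here on $m^{1/B}\le2$. If $n\le2^{\sqrt m}$, uniform pricing on all items loses $O(\log(nm))=O(\sqrt m)$. So assume $n>2^{\sqrt m}$.

\emph{Windows.}
Discard payments below $V/(4n)$. By guessing one of ten offsets, we obtain $O(\log n)$ windows $(a_w,ma_w]$, with $a_{w+1}=a_w/m^{10}$, that contain payments totaling $\Omega(\OPT)$. Each payment is within a factor $m$ of the highest price in the customer's set, so at most $m$ windows contain a payment. Put
\[
z_w=G/a_w,\qquad\theta_w=z_w/m^4,\qquad M_w=\{e:c_e\ge\theta_w\},\qquad C_w=\{e\in M_w:c_e<z_w\}.
\]
Call a customer \emph{rich} for $w$ if she values some subset of $M_w$ above $2m^5a_w=2mG/\theta_w$. Fewer than $\theta_w$ customers are rich, since otherwise the uniform price $2G/\theta_w$ would earn $2G>\OPT$. So at most $(m+1)\theta_w$ customers of window $w$ are rich or hold an item outside $M_w$. Over all windows, these customers pay $O(G/m)$, and we discard them.

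For $H\sse M_w$, apply uniform pricing to $(H,M_w,a_w)$ and the customers who are not rich for $w$. It earns an $\Omega(1/\log m)$ fraction of what is paid by the remaining customers of window $w$ whose sets meet $H$. The payments it produces lie in
\begin{equation}\label{range}
[\,a_w/(4m),\ 2m^5a_w\,].
\end{equation}
These intervals satisfy Lemma~\ref{merge} with $k=m$ and $\eta=1/4$. The set $C_w$ is disjoint from $M_{w'}$ for $w'>w$, so we can take $H=C_w$ in every window and merge. This handles all customers whose sets meet the set $C_w$ of their window.

Let $H_w$ contain the items with optimal price in $(a_w/(2m),ma_w]$. These sets are disjoint. A customer of window $w$ spends at least half her payment on $H_w$, and holds no item of $H_{w'}$ with $w'<w$. Call $w$ \emph{crowded} if $|H_w|>m^{3/4}$. There are at most $m^{1/4}$ crowded windows. Uniform pricing with $H=M_w$ in the best single window handles all of their customers, with loss $O(m^{1/4}\log m)$.

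\emph{The remaining customers.}
Each of them lies in an uncrowded window $w$ and holds only items of supply at least $z_w$. Partition the items uniformly at random into $\lceil\sqrt m\rceil$ groups. By the Chernoff bound, with probability at least $1/2$ every group $Q$ has $|Q|\le2\sqrt m$ and $|Q\cap H_w|\le2m^{1/4}$ for all uncrowded $w$. For some group $Q$, these customers spend an $\Omega(1/\sqrt m)$ fraction of their total payment on the sets $Q\cap H_w$ of their own windows. Guess it among the groups of size at most $2\sqrt m$.

Consider a window $w$ and sets $H\sse X\sse Q$ with $|H|\le2m^{1/4}$. Try all prices on $H$ that are powers of two in $(a_w/(4m),ma_w]$, with all other items free. Allow only items outside $Q\sm X$ of supply at least $z_w$. Each customer's most expensive affordable set can be found with $2^{|H|}$ demand queries, one for each possible intersection with $H$. Keep up to $\lfloor z_w\rfloor$ customers with the largest positive payments. This solution is feasible, and its payments lie in \eqref{range}.

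Combine these solutions by the recurrence in step 3 of Algorithm~\ref{alg}, and merge them by Lemma~\ref{merge}. One available choice takes $H=Q\cap H_w$ in the uncrowded windows, with the optimal prices rounded down, and $H=\es$ in the others. It earns the required fraction. The running time is $2^{O(\sqrt m)}n^{O(1)}=n^{O(1)}$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{split}}\label{app}

\paragraph{The guiding hypertree.}
The vertices are the elements of the free product of $n$ cyclic groups of order $q$, with generators $\gamma_1,\ldots,\gamma_n$ and identity $o$. The edges of type $j$ are the cosets $u\langle\gamma_j\rangle$. Thus each edge has $q$ vertices, each vertex lies in one edge of each type, and there are no cycles. For $q=2$ this is the tree of Lemma~\ref{feige}. Color the vertices by the homomorphism to $\mathbb Z_q$ that sends every $\gamma_j$ to $1$. Each edge then has one vertex of each color, and $o$ has color $0$.

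Choose labels, requests and marks as in Lemma~\ref{feige}, making requests only for items of $R$. For each $e\in R$, also choose an independent uniform color $\chi_e\in\mathbb Z_q$, and let $Z'=\{e:\chi_e=0\}$. Let $S_j$ be the label of the edge $\langle\gamma_j\rangle$. Let $T_j$ be the set delivered to $j$ at $o$ under the following rule.

\emph{The rule for $q=3$.}
For item $e$, delete all vertices of color $\chi_e$. Every edge keeps exactly two vertices. So the edges requesting a given copy of $e$ form an ordinary forest, and its components have expected size at most $1/\e$, as before. Orient and deliver as in Lemma~\ref{feige}. The supplies are respected, and no item of $Z'$ is delivered at $o$. Put $Z=Z'$, so that (b) is trivial.

\emph{The rule for $q=2$.}
Start from the deliveries of Lemma~\ref{feige}. Fix $e\in R$. An \emph{$e$-edge} is an edge whose label contains $e$, and a vertex is \emph{heavy} if it lies in more than $c_e$ such edges. If neither end of an $e$-edge is heavy, redirect its delivery of $e$ to the end whose color is not $\chi_e$. The deliveries at heavy vertices do not change, and every other vertex has at most $c_e$ edges that could deliver $e$. So the supplies are still respected.

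Call $e$ \emph{calm} if neither $o$ nor any vertex joined to $o$ by an $e$-edge is heavy. Let $Z$ consist of the calm items of $Z'$. None of these is delivered at $o$. Condition on the labels of at most two edges at $o$. By the Chernoff bound, $o$ is heavy with probability $\exp(-\Omega(\e^2c_e))$. The same bound holds for each neighbor of $o$, given all labels at $o$. The expected number of $e$-edges at $o$ is at most $c_e+2$. Since $c_e\ge B_\e$, under this conditioning
\begin{equation}\label{calm}
\Pr[e\text{ is not calm}]\le(c_e+3)\exp(-\Omega(\e^2c_e))\le\e^2 .
\end{equation}
This proves (b).

Both rules can be evaluated at $o$ in expected polynomial time. They inspect only the components containing $o$ and the edges at the neighbors of $o$.

\paragraph{Proof of (a).}
Each item of $S_j\cap R$ is delivered to $j$ at exactly one vertex of $\langle\gamma_j\rangle$. This partitions $S_j\cap R$ into $q$ parts. Multiplying all vertices by $\gamma_j$ on the left, and adding $1$ to every $\chi_e$, preserves the distribution of the random choices and commutes with the delivery rule. It fixes the edge $\langle\gamma_j\rangle$ and permutes its vertices cyclically. So, given $S_j$, all $q$ parts have the same distribution.

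\paragraph{Proof of (c).}
Call customer $i$ \emph{short} if $|S_i\cap R|\le1/\e$. Let $s_i=|S_i\cap R|$ if $i$ is short, and $s_i=0$ otherwise. The number $L$ of customers who are not short is a sum of independent indicators with mean at most $\e U$. By Chebyshev's inequality, $L\le2\e U$ with probability $1-O(\e)$.

We bound the number of short customers with $T_i\ne\es$ through a random variable $D$.
\begin{itemize}
\item For $q=2$, let $D=\sum_{i\text{ short}}|(S_i\cap R)\sm Z'|$. Then $\E[D]\le U/2$.
\item For $q=3$, let $D$ count the copies of items in $R\sm Z'$ with the following property: in the forest of that copy, some vertex with a smaller mark than $o$ is reached from $o$ by a path that starts with the edge of a short customer. Every copy delivered at $o$ to a short customer is counted. Conversely, if a copy is counted, then $o$ does not have the smallest mark in its component, so the copy is delivered at $o$ to someone. By (a), $\E[D]\le\E\bigl[\sum_i|T_i|\bigr]\le U/3$.
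\end{itemize}

In both cases, $D$ is a function of the following independent variables. For each customer $i$ there is her \emph{branch}, consisting of all labels, requests and marks on the edge $\langle\gamma_i\rangle$ and beyond it, except the marks of $o$. For each $e\in R$ there is the pair consisting of $\chi_e$ and the mark of $o$ for $e$. Resampling branch $i$ changes $D$ by at most the larger of the old and new values of $s_i$. Resampling the pair for $e$ changes $D$ by at most $N_e=|\{i:e\in S_i\}|$.

The Efron--Stein inequality~\cite[Theorem 3.1]{BLM13} bounds the variance of a function of independent variables by half the sum of the expected squared changes caused by resampling one variable. Since $\E[N_e^2]\le\ell_e+\ell_e^2$ and $U\ge\e^{-4}$, it gives
\[
\operatorname{Var}(D)\le\sum_i\E[s_i^2]+\sum_{e\in R}\E[N_e^2]\le\frac U\e+(1+\delta U)U=O(\e^3U^2).
\]
Hence $L+D\le(1/q+3\e)U$ with probability $1-O(\e)$.

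Finally, fix $j$. Let $L^-$ and $D^-$ be the values of $L$ and $D$ when the label of $\langle\gamma_j\rangle$ is replaced by $\es$. They are independent of $S_j$, and $L^-+D^-\le L+D$. So the last bound holds for $L^-+D^-$ conditioned on $S_j=S$.

For $q=3$, if a short customer $i\ne j$ receives a copy at $o$, then the smallest mark of its component lies in branch $i$, so $D^-$ counts that copy. Thus at most $1+L^-+D^-$ of the sets $T_i$ are nonempty. For $q=2$, every item delivered at $o$ is outside $Z'$ or is not calm. So we must also add the number of pairs $(i,e)$ with $i\ne j$, $e\in S_i\cap R$ and $e$ not calm. By \eqref{calm}, its conditional expectation is at most $\e^2U$, so it is at most $\e U$ with probability at least $1-\e$. Since $1\le\e U$, part (c) follows in both cases. \qed

\end{document}
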